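\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\inv}[1]{\overline{#1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Line}{\mbox{\tt Line}}
\newcommand{\Next}{\mbox{\tt Next}}
\newcommand{\Move}{\mbox{\tt Move}}
\newcommand{\Tour}{\mbox{\tt Tour}}
\newcommand{\RV}{\mbox{\tt FoldRV}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\lmin}{\ell_{\min}}

\title{How much it costs to meet asynchronously everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two agents with distinct labels must meet in an unknown anonymous connected graph, finite or infinite, while an adversary controls their speeds. Czyzowicz, Labourel and Pelc proved that this is always possible, at a cost exponential in the larger label, and asked whether it can be done efficiently. Suppose that the starting nodes are joined by a path of length at most $D$ whose port numbers are at most $\Delta\ge3$, and let $N=\Delta(\Delta-1)^{D-1}$. We give a deterministic algorithm that knows neither parameter and has cost $(2+\log\lmin)^{O(\Delta^3N)}$, where $\lmin$ is the smaller label. Thus, for any fixed starting nodes in any countable graph, the cost is polylogarithmic in the smaller label. We also prove that every algorithm has cost $2^{\Omega(N)}$ in the infinite $\Delta$-regular tree, which is doubly exponential in the initial distance. For fixed $\Delta$ and labels from $\{1,\dots,L\}$, the optimal cost turns out to be $2^{\Theta(N)}$ when $L\le N^{O(1)}$, and $(\log L)^{\Theta(N)}$ when $\log L\ge N^{1/2+\epsilon}$. In the remaining range we determine the exponent up to a factor $O(D)$.
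\end{abstract}

\section{Introduction}

{\bf The problem and the model.}
Two mobile agents are placed at different nodes of an unknown connected countable graph, and their task, called \emph{rendezvous}, is to meet. We use the asynchronous model of \cite{DGKKPV}, in the generality of the graph scenario of \cite{CLP}. Nodes have no names and cannot be marked, and degrees may be infinite. The edges at a node carry distinct positive integers, called \emph{ports}. An agent can test whether a given integer is a port at its current node, and it learns the port by which it enters a node. The agents have distinct positive integer \emph{labels}. Initially an agent knows its own label and nothing else.

A deterministic algorithm uses the label and the observations of an agent to produce its \emph{route}, an infinite sequence of consecutive edges. Edges are segments that intersect only at common endpoints, and agents are points on them. For each agent, an adversary chooses times $0=t_0<t_1<\cdots$ tending to infinity. During $[t_{i-1},t_i]$ it moves the agent continuously, and otherwise arbitrarily, within the $i$th edge of the route, from its beginning to its end. The agents \emph{meet} when they occupy the same point, which may be inside an edge. The \emph{cost} is the total number of edge traversals completed before the meeting, for the worst behavior of the adversary.

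Since the graph may be infinite, we measure the cost by local parameters. Two nodes are \emph{$(\Delta,D)$-close} if they are joined by a path of length at most $D$ in which both ports of every edge are at most $\Delta$. Any two nodes are $(\Delta,D)$-close for some $\Delta\ge3$ and $D\ge1$, and nothing is assumed about the graph outside this path. We put
\[
N=N(\Delta,D)=\Delta(\Delta-1)^{D-1}.
\]
This is the number of nodes at distance $D$ from a node of the $\Delta$-regular tree. Finding even a motionless agent in that tree takes $\Omega(N)$ traversals. The smaller label is denoted by $\lmin$, and logarithms are binary.

\medskip\noindent
{\bf Our results.}
The main theorem of Czyzowicz, Labourel and Pelc \cite{CLP} says that rendezvous is feasible in every connected countable graph. The cost of their algorithm is exponential in the larger label (cf.\ \cite{DPV}), and to our knowledge no better algorithm was known in this generality. We give an algorithm for the same graphs, using no additional knowledge, whose cost is
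\[
(2+\log\lmin)^{O(\Delta^3N)}
\]
whenever the starting nodes are $(\Delta,D)$-close (Theorem~\ref{th:upper}). With one more step in each phase, the cost is also $2^{O(\Delta^5s^3N)}$ whenever $\lmin\le N^s$ (Theorem~\ref{th:small}).

The exponent $N$ in these bounds is necessary. We prove that in the infinite $\Delta$-regular tree, for even initial distance $D$ and any set of $L\ge2$ labels, the worst-case cost $C$ of every algorithm satisfies
\[
C+3\ \ge\ \max\left\{2^{N/4},\ \left(\frac{\log L}{400\sqrt N\log N}\right)^{N/9}\right\}
\]
(Theorem~\ref{th:lower}). For fixed $\Delta$ and labels from $\{1,\dots,L\}$, the optimal cost is therefore $2^{\Theta(N)}$ if $L\le N^{O(1)}$, and $(\log L)^{\Theta(N)}$ if $\log L\ge N^{1/2+\epsilon}$ (Corollary~\ref{cor:opt}).

The paper \cite{CLP} ends by asking for an algorithm of cost polynomial in the labels and in the initial distance. Taken literally, this is ruled out by the cost of finding a motionless agent, as noted in \cite{BBDDP}. What remained was whether a cost polynomial in the labels and in that search cost is possible. Our lower bound shows that it is not, even in the cubic tree with two fixed labels. The dependence on the labels, by contrast, can be made polylogarithmic, but the degree of the polylogarithm has to grow like $N$.

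\medskip\noindent
{\bf Discussion of limitations.}
Our bounds do not match for all parameters. If $L$ is superpolynomial in $N$ but $\log L\le N^{1/2+o(1)}$, the upper and lower bounds on the logarithm of the cost differ by a factor $O(\log\log L)$, which is $O(D)$ for fixed $\Delta$. The conclusion explains what closing this gap would involve. We have not optimized the powers of $\Delta$ in the exponents.

The lower bound concerns worst-case graphs. Much smaller costs are possible in small finite graphs and in grids, by the algorithms cited below. It does not, however, depend on the convention that routes are infinite. If halting is allowed, an algorithm that works for all starting nodes of the tree can let at most one label halt there, since two halting agents could be placed too far apart to meet. The bound then applies to the other labels.

\medskip\noindent
{\bf Related work.}
Deterministic rendezvous is surveyed in \cite{Pe}. The asynchronous model was introduced by De Marco et al.\ \cite{DGKKPV}, who gave algorithms for the line, the ring, and finite graphs of known size. For the line, see also the algorithm of \cite{St} and the lower bound of \cite{BBCLP}. The results closest to ours, apart from \cite{CLP}, are the following two. Dieudonn\'e, Pelc and Villain \cite{DPV} obtained, in finite graphs, a cost polynomial in the number of nodes and in $\log\lmin$. Bouchard et al.\ \cite{BBDDP} obtained, in the infinite oriented grid, a cost polynomial in $D$ and in $\log\lmin$. Our lower bound shows that these theorems have no common extension that is polynomial in the size of the ball of radius $D$. Agents that know their coordinates in a grid can meet at almost optimal cost \cite{BCGIL}. For graphs with $n$ nodes, Pattanayak \cite{Pa} recently proved a lower bound $\Omega(n^4)$, which also covers the asynchronous cost.

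Synchronous rendezvous in infinite graphs was studied in \cite{BP,PP}. In particular, Bhagat and Pelc \cite{BP} showed that $O(N\log L)$ rounds suffice in the $\Delta$-regular tree. Hence asynchrony is exponentially expensive in this tree.

Several of our tools have earlier sources. Proposition~\ref{prop:sweep} is a variant of the tunnel argument of \cite{CLP}. Procedure $\Line$ processes a label bit by bit in growing intervals, in the spirit of the line algorithm of \cite{DGKKPV}. Choosing the exit port relative to the entry port, which makes moves reversible, comes from exploration sequences \cite{Ko}. Pairs of routes that enforce rendezvous were characterized by Bampas et al.\ \cite{BBCILPT}; we need only a simple necessary condition, Proposition~\ref{prop:same}, which we prove directly. The last step of the lower bound combines the counting argument behind Hansel's lemma \cite{Ha} with min-wise hashing \cite{Br}.

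\section{Preliminary notions and results}

Each agent keeps a register holding a positive integer. Its \emph{state} is the pair $(v,p)$ formed by its node and its register. An agent starting at $v$ has \emph{initial state} $(v,1)$. We describe routes by words over the following \emph{letters}.
\begin{itemize}
\item The letter $\sigma$: if $p$ is a port at $v$, take it and store the entry port in the register. Otherwise do nothing.
\item The letters $\rho_\Delta$ and $\inv{\rho_\Delta}$, for $\Delta\ge3$: apply to the register the cyclic permutation $(1\,2\cdots\Delta)$, respectively its inverse. Values larger than $\Delta$ are unchanged.
\item The letter $\iota$: do nothing.
\end{itemize}
In every graph, every letter is a \emph{permutation} of the set of states. The letters $\sigma$ and $\iota$ are their own inverses, and we put $\inv\sigma=\sigma$ and $\inv\iota=\iota$. For a word $w=w_1\cdots w_m$ we write $|w|=m$, $\inv w=\inv{w_m}\cdots\inv{w_1}$ and $w^{-i}=\inv w^{\,i}$. Words are never simplified by cancellation. The state reached from $x$ by executing $w$ is denoted by $xw$. A word is \emph{closed} if it fixes every state. Executing a letter takes at most one edge traversal.

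For $D\ge1$, a word has \emph{type} $(\Delta,D)$ if it is of the form
\[
\rho_\Delta^{a_0}\,\sigma\,\rho_\Delta^{a_1}\,\sigma\cdots\sigma\,\rho_\Delta^{a_D},
\qquad 0\le a_0,a_D<\Delta,\qquad 0<a_1,\dots,a_{D-1}<\Delta .
\]
There are $\Delta N(\Delta,D)$ such words. Let $\cG(W)$ be the list, in a fixed order, of the words of all types $(\Delta,D)$ with $\Delta^3N(\Delta,D)\le W$.

\begin{lemma}\label{lm:words}
(a) If distinct nodes $u,v$ are $(\Delta,D)$-close, then $(u,1)g=(v,1)$ for some word $g$ of type $(\Delta,D')$ with $D'\le D$.

(b) The list $\cG(W)$ has at most $W$ words, each of length at most $W$.
\end{lemma}

\begin{proof}
(a) Take a simple path from $u$ to $v$, of length $D'\le D$, with ports at most $\Delta$. Let $p_i$ and $p'_i$ be the exit and entry ports of its $i$th edge. Modulo $\Delta$, put $a_0=p_1-1$, $a_{D'}=1-p'_{D'}$, and $a_i=p_{i+1}-p'_i$ for $0<i<D'$. The last numbers are nonzero because the path is simple.

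(b) The number $N(\Delta,D)$ at least doubles when $D$ increases by one. So each $\Delta$ contributes at most $2W/\Delta^2$ words, and $\sum_{\Delta\ge3}2/\Delta^2<1$. A word of type $(\Delta,D)$ has length at most $(D+1)\Delta\le\Delta^3N(\Delta,D)$.
\end{proof}

The main notion behind our algorithms is that of a folding. View $w=w_1\cdots w_m$ as a path with positions $0,\dots,m$, where the step from $i-1$ to $i$ reads $w_i$ and the step from $i$ to $i-1$ reads $\inv{w_i}$. A \emph{folding} of a word $U$ into $w$ is a walk on this path that reads $U$. It is \emph{full} if it visits both $0$ and $m$. Suppose that an agent executes $U$. Since letters are permutations, there is a unique state $x$, the \emph{base} of the folding, such that the agent is in state $xw_1\cdots w_i$ whenever the walk is at position $i$.

The \emph{history} of an agent, at a given point of its program, is the entire word that it has executed so far.

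\begin{proposition}\label{prop:sweep}
Suppose that a history of one agent and a history of the other have full foldings into the same word, with the same base. Then the agents meet before either of them goes beyond that history.
\end{proposition}

\begin{proof}
Let $w$ be the word and $x$ the base. Executing $w$ from $x$ traces a path in the graph, not necessarily simple, with some number $h$ of edges. Parametrize it by a continuous map $\gamma$ defined on $[0,h]$, using one unit interval per traversal. Let $T$ be the first time at which one of the agents, say the first, has completed its history. By the definition of a folding, the positions of the agents at time $t\in[0,T]$ can be written as $\gamma(\alpha(t))$ and $\gamma(\beta(t))$, where $\alpha,\beta:[0,T]\to[0,h]$ are continuous. The function $\alpha$ takes both values $0$ and $h$. Hence $\alpha-\beta$ is nonpositive at one time and nonnegative at another, and it vanishes somewhere in $[0,T]$.
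\end{proof}

A closed word $H$ is an \emph{envelope} of an agent if the history of the agent has a folding into $H$ that ends at position $0$. The base of this folding is the current state of the agent.

\section{Rendezvous in arbitrary graphs}\label{sec:upper}

We start with the idea of the algorithm. In \cite{CLP}, an agent guesses the label of the other agent and simulates its past. We avoid this guess by maintaining an envelope $H$ that is the same for all labels. Only the path between the agents has to be guessed, in the form of a word $g$. If the guess is right, the initial states are $x$ and $xg$. Both histories then fold into the periodic word $\cdots HgHgHg\cdots$, one period apart, and the agents can use their labels as if they were on a line. Processing $n$ bits in this way multiplies the length of the envelope by $O(n)$. There are $O(\Delta^3N)$ guesses to try, which explains the bound.

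For a closed word $H$, a word $g$ and an integer $n\ge1$, define the closed word
\[
\Next(H,g,n)=P^{-n}\,P^{2n+1}\,P^{-n-1},\qquad\mbox{where }P=Hg .
\]

\begin{tabbing}
{\bf function} $\Line(\mbox{closed word }H,\mbox{ word }g,\mbox{ bits }b_1\cdots b_n)$\\
1\quad\= $P:=Hg$;\\
2\> {\bf for} $i:=1$ {\bf to} $n$ {\bf do} execute $P^{b_i-i}\,P^{2i}\,P^{-b_i-i}$;\\
3\> execute $P^{-n}P^{n}$;\\
4\> {\bf return} $\Next(H,g,n)$
\end{tabbing}

\begin{lemma}\label{lm:line}
(a) If an agent with envelope $H$ calls $\Line(H,g,b_1\cdots b_n)$, then its state after the call is the same as before, and $H'=\Next(H,g,n)$ is its envelope. We have $|H'|=(4n+2)(|H|+|g|)$, and the call executes at most $|H'|^2$ letters.

(b) Suppose that two agents with envelope $H$, in states $x$ and $xg$, call $\Line$ with the same $H$ and $g$. If, for some $i$, the $i$th bit is $1$ for the first agent and $0$ for the second, then they meet before either of them goes beyond this call.
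\end{lemma}

\begin{proof}
Consider the two-way infinite word $\cdots PPP\cdots$, and number the boundaries between its copies of $P$ by consecutive integers, called \emph{marks}. Since $H$ is a prefix of $P$, the history before the call folds into the part between marks $0$ and $1$ and ends at mark $0$. If the state of the agent is then $x$, its state at mark $c$ is $xg^c$, because $H$ is closed.

In iteration $i$ of line 2, the agent goes from mark $0$ to mark $b_i-i$, then to mark $b_i+i$, and back to mark $0$. The intervals $I_i=[b_i-i,b_i+i]$ satisfy
\[
[0,1]\subseteq I_1\subseteq\cdots\subseteq I_n\subseteq[-n,n+1].
\]
So the whole history at the end of iteration $i$ has a full folding into $P^{2i}$, with base $xg^{b_i-i}$. In case (b) the two bases are $xg^{1-i}$ and $(xg)g^{-i}$. They are equal, and Proposition~\ref{prop:sweep} applies.

For (a), identify the part between marks $-n$ and $n+1$ with the middle factor of $H'$. In line 3, the word $P^{-n}$ leads to the beginning of this factor. The word $P^n$ then leads backwards through the first factor of $H'$, to position $0$. All executed words are closed, and their total length is $(2n^2+4n)|P|\le|H'|^2$.
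\end{proof}

It remains to deal with the unknown lengths of the labels. Let $n_j=2^{2^j}$. The \emph{class} of a label $\ell$ is the least $j\ge1$ such that $\ell<2^{n_j}$. It satisfies
\begin{equation}\label{eq:class}
2^j\le2\log(2+\log\ell),
\end{equation}
which is clear for $j=1$ and follows from $\ell\ge2^{n_{j-1}}$ for $j>1$.

The algorithm works in phases. In each phase, lines 3--5 below take care of agents of different classes, using one bit per call. Lines 6--11 take care of agents of the same class. There each class builds its own envelope, and an agent moves only for its own class. These envelopes are concatenated in lines 12--13, so their lengths add up instead of being multiplied.

\begin{tabbing}
{\bf Algorithm} $\RV$\\
INPUT: The label $\ell$ of the agent. The algorithm is interrupted at rendezvous.\\
1\quad\ \ \= let $c$ be the class of $\ell$, and $b$ its binary expansion padded to $n_c$ bits; $H:=$ the empty word;\\
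2\> {\bf for} \= $k:=1,2,\dots$ {\bf do}\quad (phase $k$)\\
3\>\> {\bf for} \= $j:=1$ {\bf to} $k$ {\bf do}\\
4\>\>\> {\bf for} \= each $g$ in $\cG(2^{k-j})$ {\bf do}\\
5\>\>\>\> {\bf if} $j=c$ {\bf then} $H:=\Line(H,g,1)$ {\bf else} $H:=\Line(H,g,0)$;\\
6\>\> $H_0:=H$;\\
7\>\> {\bf for} $j:=1$ {\bf to} $k$ {\bf do}\\
8\>\>\> $H_j:=H_0$;\\
9\>\>\> {\bf for} each $g$ in $\cG(2^{k-j})$ {\bf do}\\
10\>\>\>\> {\bf if} $j=c$ {\bf then} $H_j:=\Line(H_j,g,b)$\\
11\>\>\>\> {\bf else} $H_j:=\Next(H_j,g,n_j)$;\\
12\>\> {\bf if} $c\le k$ {\bf then} execute $\inv{H_0H_1\cdots H_{c-1}}$;\\
13\>\> $H:=H_0H_1\cdots H_k$
\end{tabbing}

\begin{lemma}\label{lm:invariant}
The successive values of $H$ and $H_j$ do not depend on the label. At every call of $\Line$, the agent is in its initial state and the first argument is its envelope. Phases $1,\dots,k$ execute $2^{O(2^k)}$ letters.
\end{lemma}

\begin{proof}
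The value returned by $\Line$ depends on the bits only through their number, which gives the first assertion. The second is preserved by each call, by Lemma~\ref{lm:line}(a), so we only have to check that $H$ is an envelope after line 13. If $c>k$, the history folds into the prefix $H_0$ of $H$ and ends at position $0$. If $c\le k$, then before line 12 it folds into the factor $H_c$ and ends at the beginning of this factor. The closed word executed in line 12 leads from there to position $0$.

Let $B=2^k$, and let $h_k$ be the length of $H$ after phase $k$, with $h_0=0$. All words $g$ used in phase $k$ have length at most $B$, so
\[
|\Next(H,g,n)|+B\le(4n+3)(|H|+B).
\]
Lines 3--5 make fewer than $B$ calls with $n=1$, and hence multiply $|H|+B$ by at most $8^B$. Each $H_j$ is obtained from $H_0$ in at most $2^{k-j}$ steps. Since $4n_j+3\le n_j^3=8^{2^j}$, we get $|H_j|+B\le8^B(|H_0|+B)$. Therefore
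\[
h_k+B\le(k+1)\,64^B\,(h_{k-1}+B),
\]
and by induction $h_k=2^{O(2^k)}$. In phase $k$ an agent makes at most $2B$ calls of $\Line$, each executing at most $h_k^2$ letters. It executes at most $h_k$ more letters in line 12.
\end{proof}

\begin{theorem}\label{th:upper}
Algorithm $\RV$ guarantees rendezvous in every connected countable graph. If the starting nodes are $(\Delta,D)$-close, its cost is at most $(2+\log\lmin)^{O(\Delta^3N)}$, where $N=N(\Delta,D)$ and the implied constant is absolute.
\end{theorem}

\begin{proof}
Let $j$ be the class of $\lmin$, and let $k$ be the least integer with $2^{k-j}\ge\Delta^3N$. By Lemma~\ref{lm:words}(a), the list $\cG(2^{k-j})$ contains a word that maps the initial state of the first agent to that of the second, and also a word that does the converse. Both agents try these words in phase $k$, and in all later phases; in particular their routes are infinite.

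Consider the calls of $\Line$ in phase $k$ for this value of $j$. Take those of line 5 if the agents have different classes, and those of line 10 otherwise. In both cases the agents use different bit strings of the same length. Choose a position at which the strings differ. Let $g$ be a word of the list that maps the initial state of the agent having $1$ at this position to the initial state of the other agent. By Lemma~\ref{lm:invariant}, the calls with this $g$ satisfy the assumptions of Lemma~\ref{lm:line}(b). Hence the agents meet before either of them goes beyond phase $k$. The cost is $2^{O(2^k)}$, and by (\ref{eq:class}) we have $2^k\le4\Delta^3N\log(2+\log\lmin)$.
\end{proof}

\section{Rendezvous with small labels}\label{sec:small}

In this section we remove the dependence on the label from the bound when $\lmin$ is polynomial in $N$. The idea is to carry the envelope along, one letter at a time, and to let both agents look for the middle of the path that joins them. Each of them then has about $\sqrt N$ places to visit.

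Write $\rho=\rho_\Delta$. For a letter $a\in\{\iota,\sigma,\rho,\inv\rho\}$, procedure $\Move(a)$ acts on the current envelope $H$ as follows. It forms the closed word
\[
H'=(\iota H\iota)(\sigma H\sigma)(\rho H\inv\rho)(\inv\rho H\rho).
\]
Let $Q$ be the prefix of $H'$ that ends with the first letter of the block $(\inv aHa)$. The agent executes $\inv Q\,H'\,\inv{H'}$ and sets $H:=H'$.

The word $\inv Q$ is $a$ followed by a closed word, so the state changes from $x$ to $xa$. The old history folds into the copy of $H$ that follows $Q$. Hence the new history has a full folding into $H'$ that ends at position $0$, and $H'$ is an envelope. The word $H'$ does not depend on $a$. Proposition~\ref{prop:sweep} gives the following property.

\begin{quote}
$(*)$ If two agents call $\Move$ with the same envelope and the same $\Delta$, and their calls end in the same state, then they meet before either of them goes beyond its call.
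\end{quote}

For $d\ge1$, let $F$ consist of the words $\rho^a$ with $0\le a<\Delta$ and of the words of types $(\Delta,1),\dots,(\Delta,d)$. This set is closed under taking prefixes, and $|F|\le3\Delta N(\Delta,d)$. Let $q=q(\Delta,d)$ be the least prime that is at least $6\Delta N(\Delta,d)$. By Bertrand's postulate, $q\le12\Delta N(\Delta,d)$. A depth-first tour of the prefix tree of $F$, padded with letters $\iota$, is a closed word $w_1\cdots w_q$. Put $W_t=w_1\cdots w_t$ for $0\le t<q$, and read the index $t$ modulo $q$. Every word of $F$ acts on states in the same way as some $W_t$.

\begin{tabbing}
{\bf procedure} $\Tour(\Delta,\ d,\mbox{ digit }z\in\{0,\dots,q-1\})$\\
1\quad\= {\bf for} \= $a:=0$ {\bf to} $q-1$ {\bf do}\\
2\>\> $t:=az\bmod q$;\\
3\>\> call $\Move$ successively with the $3q$ letters of the word\\
\>\>\qquad $(w_1\cdots w_t\,\iota^{q-t})\,(w_{t+1}\cdots w_q\,w_1\cdots w_t)\,(w_{t+1}\cdots w_q\,\iota^{t})$
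\end{tabbing}

An iteration that starts in state $x$ also ends in state $x$. For $1\le i\le q$, the state after its $(q+i)$th move is $xW_{az+i}$.

Algorithm $\RV^+$ is Algorithm $\RV$ with the following step inserted at the beginning of each phase $k$. For all triples $(\Delta,d,r)$ with $\Delta\ge3$, $d,r\ge1$ and $\Delta^2r^3q(\Delta,d)^2\le2^k$, in lexicographic order, the agent writes $\min(\ell,q^r)-1$ with $r$ digits in base $q$. It calls $\Tour(\Delta,d,z)$ for each of these digits $z$ in turn.

\begin{theorem}\label{th:small}
Algorithm $\RV^+$ satisfies Theorem~\ref{th:upper}. Moreover, if the starting nodes are $(\Delta,D)$-close and $\lmin\le N^s$ for a positive integer $s$, then its cost is $2^{O(\Delta^5s^3N)}$.
\end{theorem}

\begin{proof}
A triple causes $3q^2r$ moves. For fixed $\Delta$ and $r$, the numbers $q(\Delta,d)$ grow geometrically with $d$, up to a factor of two. So the triples with these $\Delta$ and $r$ cause $O(2^k/(\Delta^2r^2))$ moves in phase $k$, and the total is $O(2^k)$. Each move multiplies $|H|+2^k$ by at most $8$ and executes at most $3|H'|$ letters. The envelopes do not depend on the label, and the inserted step ends in the initial state. Thus Lemma~\ref{lm:invariant}, and with it the proof of Theorem~\ref{th:upper}, remains valid.

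Now let $d=\lceil D/2\rceil$ and $r=2s$. Then $N<q^2\le144\Delta^3N$. Hence $\lmin<q^r$, and the two agents have different digits $z\ne z'$ at some position. Let $x,y$ be their initial states. Some node $v$ of the path joining the starting nodes is $(\Delta,d)$-close to both of them. By Lemma~\ref{lm:words}(a) there are $t,t'$ with $xW_t=(v,1)=yW_{t'}$. Since $q$ is prime, we can choose $a$ and $i$ such that
\[
az+i\equiv t,\qquad az'+i\equiv t'\pmod q .
\]
In the calls of $\Tour$ for this position, the $(q+i)$th move of iteration $a$ leaves both agents in state $(v,1)$. By $(*)$ they meet. This happens at the latest in the first phase $k$ that uses the triple $(\Delta,d,r)$, and for this phase $2^k=O(\Delta^5s^3N)$.
\end{proof}

\section{The cost of rendezvous in the regular tree}\label{sec:lower}

The lower bound starts from a necessary condition: to force a meeting, the agents must at some stage have visited exactly the same set of nodes. In a tree, each such coincidence forces the visited set to grow, and a different coincidence is needed for each possible position of the other agent.

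\begin{proposition}\label{prop:same}
Suppose that routes $(e_1,e_2,\dots)$ and $(f_1,f_2,\dots)$, starting at distinct nonadjacent nodes, guarantee rendezvous at cost at most $C$. Then $\{e_1,\dots,e_s\}=\{f_1,\dots,f_t\}$ for some $1\le s,t\le C+2$.
\end{proposition}

\begin{proof}
Define \emph{reachable} pairs inductively. The pair $(1,1)$ is reachable. If $(s,t)$ is reachable, then so is $(s+1,t)$ provided that $e_{s+1}\ne f_t$, and so is $(s,t+1)$ provided that $f_{t+1}\ne e_s$. For a reachable pair we have $e_s\ne f_t$. Moreover, by moving one agent at a time, the adversary can bring the agents to the midpoints of the $s$th and the $t$th edge of their routes without a meeting. Hence $s,t\le C+1$. Let $s^*$ and $t^*$ be the largest first and second coordinates of reachable pairs.

For $s\le s^*$, take the reachable pair $(s,t)$ with the largest $t$. Since $(s,t+1)$ is not reachable, $e_s=f_{t+1}$. Next take any reachable pair $(s^*,t)$. Since $(s^*+1,t)$ is not reachable, $e_{s^*+1}=f_t$. Thus $\{e_1,\dots,e_{s^*+1}\}\subseteq\{f_1,\dots,f_{t^*+1}\}$. The opposite inclusion is symmetric.
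\end{proof}

Let $\Gamma$ be the group with generators $a_1,\dots,a_\Delta$ and relations $a_p^2=1$. Its elements are the \emph{reduced} words, those with no two equal consecutive generators, and $|x|$ denotes the reduced length of $x$. Let $T_\Delta$ be the $\Delta$-regular tree with node set $\Gamma$ and edges $\{x,xa_p\}$, where this edge has port $p$ at both ends. Left multiplications are automorphisms of $T_\Delta$ that preserve ports.

The elements of even length form a subgroup $\Gamma^+$. Its nontrivial elements fix no node and reverse no edge. We use the following classical facts. A group acting on a tree in this way is free, and each of its nontrivial elements acts as a nonzero translation on some two-way infinite path, its \emph{axis} \cite[Chapter I, \S3.3 and \S6.4]{Se}. In a free group, two commuting elements are powers of a common element, and two noncommuting elements freely generate a free subgroup \cite[Chapter I, \S2]{LS}.

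For $h\in\Gamma^+\setminus\{1\}$ and a finite nonempty set $S\subset\Gamma$, let $o_h(S)$ be the number of orbits $\langle h\rangle x$ that meet $S$. This number does not decrease when $S$ grows. The \emph{last} element of $S$ in such an orbit is the element $h^nx\in S$ with the largest $n$.

\begin{lemma}\label{lm:orbits}
Let $h,h'\in\Gamma^+\setminus\{1\}$, and let $S\subset\Gamma$ be finite and nonempty.

(a) $|hS\setminus S|\ge o_h(S)$.

(b) If $h$ and $h'$ do not commute, then $o_h(S)+o_{h'}(S)>|S|$.

(c) A coset $\langle h\rangle g$ contains at most two elements of any given length.
\end{lemma}

\begin{proof}
(a) If $x$ is the last element of $S$ in its orbit, then $hx\notin S$.

(b) Form a bipartite multigraph on the orbits of $h$ and of $h'$ that meet $S$, in which each $x\in S$ is an edge joining $\langle h\rangle x$ to $\langle h'\rangle x$. A cycle would give an alternating product of nonzero powers of $h$ and $h'$ equal to $1$, which is impossible. So this multigraph is a forest, and it has fewer edges than vertices.

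(c) The length of $h^ng$ is the distance between the nodes $h^{-n}$ and $g$. All nodes $h^{-n}$ are at the same distance $\alpha$ from the axis of $h$. Their projections on the axis have coordinates $n\tau$, for some $\tau\ne0$. Let $g$ be at distance $\beta$ from the axis, with projection at coordinate $z$. Then $|h^ng|=\alpha+\beta+|n\tau-z|$ if $n\tau\ne z$, and $|h^ng|\le\alpha+\beta$ otherwise. No value is taken three times.
\end{proof}

\begin{theorem}\label{th:lower}
Let $\Delta\ge3$, let $D\ge2$ be even, and let $N=N(\Delta,D)$. Fix a set of $L\ge2$ labels. Suppose that an algorithm guarantees rendezvous in $T_\Delta$ at cost at most $C$, for any two of these labels and any starting nodes at distance $D$. Then
\[
C+3\ \ge\ \max\left\{2^{N/4},\ \left(\frac{\log L}{400\sqrt N\log N}\right)^{N/9}\right\}.
\]
\end{theorem}

\begin{proof}
Put $K=C+3$ and $\Sigma=\{g\in\Gamma:|g|=D\}$. Then $\Sigma\subset\Gamma^+$ and $|\Sigma|=N\ge6$. Let $S_\lambda(k)$ be the set of the first $k$ distinct nodes on the route of the agent with label $\lambda$ starting at node $1$. If this route has only finitely many distinct nodes, continue the chain $S_\lambda(1)\subset S_\lambda(2)\subset\cdots$ arbitrarily, one node at a time. The route from a node $g$ is the image of the route from $1$ under left multiplication by $g$. By Proposition~\ref{prop:same}, for all labels $\lambda\ne\mu$ and all $g\in\Sigma$ we have
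\begin{equation}\label{eq:coin}
S_\lambda(k)=gS_\mu(k)\qquad\mbox{for some $k$ with }3\le k\le K .
\end{equation}
We call such an equality a \emph{coincidence} of size $k$.

\medskip\noindent
\emph{Step 1: two labels.}
Fix $\lambda\ne\mu$. Take three distinct elements $g_0,g_1,g_2\in\Sigma$, with coincidences of sizes $k_0\le k_1\le k_2$. The elements $h_1=g_1g_0^{-1}$ and $h_2=g_2g_0^{-1}$ do not commute. Otherwise $g_0,g_1,g_2$ would lie in one coset $\langle h\rangle g_0$, contrary to Lemma~\ref{lm:orbits}(c). Let $S=S_\lambda(k_0)$. For $i=1,2$,
\[
h_iS=g_iS_\mu(k_0)\subseteq g_iS_\mu(k_i)=S_\lambda(k_i)\subseteq S_\lambda(k_2).
\]
By Lemma~\ref{lm:orbits}(a) and (b), $k_2\ge k_0+\max_io_{h_i}(S)>\frac32k_0$. Ordering all $N$ elements of $\Sigma$ by the sizes of their coincidences, we get $K\ge3\,(3/2)^{N/2-1}\ge2^{N/4}$. This is the first bound.

For the second bound we find one $g$ for which the routes of many labels are poorly adapted (Steps 2--4). Then we show that there cannot be too many such labels (Steps 5 and 6).

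\medskip\noindent
\emph{Step 2: long orbits are expensive.}
Define
\[
m(\lambda,g)=\max_{1\le k\le K}\frac{k}{o_g(S_\lambda(k))}.
\]
We claim that, for every label $\lambda$,
\begin{equation}\label{eq:product}
\prod_{g\in\Sigma}\max\{1,\,m(\lambda,g)/2\}\le K^2 .
\end{equation}
If $m(\lambda,g)>2$, let $k_g$ attain the maximum, and let $I_g=[\,2o_g(S_\lambda(k_g)),\,k_g\,]$. This is a subinterval of $[1,K]$ with integer endpoints, whose ratio is $m(\lambda,g)/2$. For all integers $k\in I_g$ we have $o_g(S_\lambda(k))\le k/2$, by monotonicity. By Lemma~\ref{lm:orbits}(b), the intervals of noncommuting elements are disjoint. If $g,g'\in\Sigma$ commute, then $g$, $g^{-1}$ and $g'$ are elements of equal length in one cyclic group, and Lemma~\ref{lm:orbits}(c) gives $g'=g^{\pm1}$. So if we keep one element from each pair $\{g,g^{-1}\}$, the intervals are disjoint, and the product of their ratios is at most $K$. Since $m(\lambda,g)=m(\lambda,g^{-1})$, this proves (\ref{eq:product}).

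\medskip\noindent
\emph{Step 3: labels are rarely active.}
Let $J=\lfloor\log K\rfloor+1$. For $0\le j<J$, \emph{window} $j$ is the set of integers $k\le K$ with $2^j\le k<2^{j+1}$. Let $R=N(\Delta,D/2)$ be the number of reduced words of length $D/2$. We have $\sqrt N\le R\le N$. Such a word is \emph{heavy} for $\lambda$ in window $j$ if it is a prefix of at least $2^{j-1}$ elements of $S_\lambda(2^{j+1})$. At most four words are heavy for a given label in a given window. The label $\lambda$ is \emph{active} for $g\in\Sigma$ in window $j$ if the first half of $g$ or the first half of $g^{-1}$ is heavy for it in this window. Each word of length $D/2$ is the first half of exactly $N/R$ elements of $\Sigma$. Hence, if $a(\lambda,g)$ denotes the number of windows in which $\lambda$ is active for $g$, then
\begin{equation}\label{eq:active}
\sum_{g\in\Sigma}a(\lambda,g)\le8JN/R .
\end{equation}

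If $S_\lambda(k)=gS_\mu(k)$ with $k$ in window $j$, then $\lambda$ or $\mu$ is active for $g$ in this window. Indeed, if $z\in S_\mu(k)$ does not begin with the first half of $g^{-1}$, then fewer than $D/2$ generators of $g$ cancel in the product $gz$. So $gz\in S_\lambda(k)$ begins with the first half of $g$. Thus at least $k/2\ge2^{j-1}$ elements of $S_\mu(k)$ begin with the first half of $g^{-1}$, or at least $k/2$ elements of $S_\lambda(k)$ begin with the first half of $g$.

\medskip\noindent
\emph{Step 4: the choice of $g$.}
Let $M=2K^{8/N}$ and fix $\lambda$. By (\ref{eq:product}), at most $N/4$ elements $g$ have $m(\lambda,g)>M$. By (\ref{eq:active}), at most $N/4$ of them have $a(\lambda,g)>32J/R$. By averaging, there are an element $g\in\Sigma$ and a set $\Lambda$ of at least $L/2$ labels such that
\[
m(\lambda,g)\le M\quad\mbox{and}\quad a(\lambda,g)\le32J/R\qquad\mbox{for all }\lambda\in\Lambda .
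\]
From now on we consider only this $g$ and the labels in $\Lambda$.

\medskip\noindent
\emph{Step 5: a random test.}
Let $I=[k_0,k_1]$ be an interval of integers in $[1,K]$ with $k_1-k_0\le k_1/(2M)$. We construct a random test that each label passes with probability at least $1/4$, and such that two labels with a coincidence of size in $I$ never both pass.

Color $\Gamma$ with $0$ and $1$ so that $x$ and $gx$ always have different colors. Choose a uniformly random order of the orbits of $g$ that meet $\bigcup_{\lambda\in\Lambda}S_\lambda(K)$, and an independent uniformly random bit $\beta$. For a set $S=S_\lambda(k)$, take the first orbit that meets $S$, and let $\chi(S)$ be the color of the last element of $S$ in this orbit. The label $\lambda$ \emph{passes} if $\chi(S_\lambda(k))=\beta$ for all $k\in I$.

If $S_\lambda(k)=gS_\mu(k)$, these two sets meet the same orbits, and their last elements in each orbit have different colors. So $\lambda$ and $\mu$ cannot both pass if $k\in I$. Next, $S_\lambda(k_1)$ meets at least $k_1/M$ orbits. At most $k_1-k_0$ of them contain an element of $S_\lambda(k_1)\setminus S_\lambda(k_0)$. Hence, with probability at least $1/2$, the first orbit meeting $S_\lambda(k_1)$ contains no such element. In that case $\chi(S_\lambda(k))$ is constant on $I$, and it equals $\beta$ with probability $1/2$.

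\medskip\noindent
\emph{Step 6: counting the labels.}
Each window can be split into at most $\lceil2M\rceil\le3M$ intervals as in Step 5. Independently for each window, perform the following experiment. With probability $1-1/R$, keep exactly the labels that are not active in this window. With probability $1/R$, run independent tests for all intervals of the window, and keep exactly the labels that pass all of them.

By Steps 3 and 5, two labels with a coincidence in a window are never both kept in this window. By (\ref{eq:coin}), at most one label is kept in all windows. On the other hand, in a given window an inactive label is kept with probability at least $1-1/R\ge4^{-1/R}$, and an active label with probability at least $4^{-3M}/R$. Summing over $\Lambda$, we obtain
\[
\frac L2\cdot4^{-J/R}\left(4^{-3M}/R\right)^{32J/R}\le1,
\]
that is,
\[
\log L\le1+\frac JR\,(2+192M+32\log R).
\]
Put $y=K^{1/N}\ge1$. Then $M=2y^8$ and $J\le2\log K\le2Ny$. Using $\sqrt N\le R\le N$ and $N\ge6$, we conclude that
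\[
\log L\le1+2\sqrt N\,y^9\,(386+32\log N)\le400\,y^9\sqrt N\log N .
\]
Since $K=y^N$, this is the second bound.
\end{proof}

Let $\opt(\Delta,D,L)$ be the least worst-case cost of a rendezvous algorithm. The worst case is taken over all connected countable graphs, all $(\Delta,D)$-close starting nodes, and all pairs of distinct labels from $\{1,\dots,L\}$.

\begin{corollary}\label{cor:opt}
Fix $\Delta\ge3$, a positive integer $s$, and $\epsilon>0$. For all $D\ge2$ and $L\ge2$, the number $\log\opt(\Delta,D,L)$ is $\Omega(N)$ and $O(N\log(2+\log L))$. Moreover,
\[
\log\opt(\Delta,D,L)=
\begin{cases}
\Theta(N)&\mbox{if }L\le N^s,\\
\Theta(N\log\log L)&\mbox{if }\log L\ge N^{1/2+\epsilon}.
\end{cases}
\]
All these upper bounds are attained by the single Algorithm $\RV^+$.
\end{corollary}

\begin{proof}
The upper bounds follow from Theorem~\ref{th:small}. For the lower bounds, apply Theorem~\ref{th:lower} with the even number among $D$ and $D-1$, which changes $N$ by at most a constant factor. Its first bound gives $\Omega(N)$. If $\log L\ge N^{1/2+\epsilon}$, then $\sqrt N\log N=O\big((\log L)^{(1+\epsilon)/(1+2\epsilon)}\big)$. The second bound then gives $\Omega(N\log\log L)$ once $L$ exceeds a constant, and the first bound covers smaller $L$.
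\end{proof}

\section{Conclusion}

Asynchronous rendezvous is possible in every connected countable graph at a cost polylogarithmic in the smaller label. In graphs of bounded degree at least three, the worst-case cost of the best algorithm is doubly exponential in the initial distance. For fixed $\Delta$ we determined this cost up to a constant factor in the exponent, both when the labels are polynomial in $N$ and when their length is at least $N^{1/2+\epsilon}$.

The intermediate range leads to a problem about designs. Procedure $\Tour$ can use, in place of the numbers $az$, any array over $\mathbb Z_q$ with $L$ columns in which the difference of any two distinct columns takes all $q$ values. If such a difference covering array has $n$ rows, the argument of Section~\ref{sec:small} gives cost $2^{O(qn)}$, where $q=\Theta(\sqrt N)$. So any lower bound $2^{\omega(N)}$ in this range would imply that these arrays need $\omega(q)$ rows even for some $L$ with $\log L\le q^{1+o(1)}$. We know no such bound when $\log L=O(q)$, and the following question remains open.
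\begin{quotation}
\noindent For fixed $\Delta\ge3$, is $\log\opt(\Delta,D,L)=\omega(N)$ whenever $L$ grows faster than every polynomial in $N$?
\end{quotation}

\end{document}
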